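\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite,hyperref}
\newcommand{\as}{\alpha_s}
\newcommand{\ET}{E_{\rm T}}
\newcommand{\kT}{k_{\rm T}}
\newcommand{\pv}{p_{\rm veto}}
\newcommand{\vb}{\bar v}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cQ}{{\cal Q}}

\begin{document}

\begin{center}
{\Large\bf The gluon distribution and the gluon-fusion cross section\\[2pt]
in closed form from isolated-photon production}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf\large Abstract}\end{center}
Isolated-photon data have so far been used to narrow the gluon distribution statistically. This
was found to lower the parton-density uncertainty of the Higgs cross section by about 20\%. We
show that such data can remove the gluon distribution, and the leading powers of the strong
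coupling $\as$, from the prediction. With a common veto on additional jets, the Compton part of
the photon-plus-jet cross section equals a deep-inelastic structure function, times the square
root of the gluon-fusion cross section, times a calculable coefficient. The relation holds at any
momentum fraction $x$, at leading power in the veto scale and in the cone radii. Through
next-to-next-to-leading order the coefficient is a ratio of virtual corrections, independent of
$x$, of the veto and of the jet radius. We give it explicitly at one loop. The resulting formula
for central, jet-vetoed Higgs production has a first-order correction
$3.54\,\as/\pi\approx13\%$, and its logarithmic sensitivity to $\as$ is about 0.1 instead of 2.
For the inclusive photon spectrum near threshold we obtain a similar relation, in which the
leading and next-to-leading logarithms cancel to all orders. The results are analytic, and no
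data are analysed.

\tableofcontents

%=====================================================================
\section{Introduction}

The parton distribution functions (PDFs) of the proton now limit several of the most precise
predictions for the Large Hadron Collider (LHC). Higgs production in gluon fusion is a prominent
case, because its rate is quadratic both in the gluon density $g(x)$ and in $\as$. In the 2026
recommendation of the LHC Higgs Working Group, the uncertainty assigned to the perturbative order
of the PDFs has doubled for this channel. The two available approximate third-order PDF sets give
cross sections that differ by about 3\%~\cite{LHCHWG}.

Isolated photons probe the gluon at leading order (LO) through Compton scattering,
$qg\to\gamma q$. D'Enterria and Rojo~\cite{dER} compared the collider measurements with
next-to-leading order (NLO) calculations and reweighted a PDF set with them. They found that the
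7~TeV data reduce the gluon uncertainty by up to 20\% near $x=0.02$, with a similar gain for
gluon fusion. The analysis was later extended to photon-plus-jet data~\cite{Carminati}. Once
next-to-next-to-leading order (NNLO) calculations became available~\cite{NNLOphoton}, photon data
entered global fits, with a moderate effect on the gluon~\cite{CRSW,NNPDF40}. A calibration of the
gluon on LHC top-quark data has also been proposed recently~\cite{SBI}. In all these approaches
one first infers $g(x)$ and then computes the Higgs rate from it. The outcome depends on the
fitting method and on $\as$, and each step has large perturbative corrections of its own.

In this paper we eliminate the intermediate step. Compton scattering measures $\as g$, and gluon
fusion needs the square of the same product. At LO this is elementary. Our main result is that it
survives radiative corrections once the kinematics are matched correctly. Let $s_{ij}$ be the
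invariants of the incoming quark, the incoming gluon and the outgoing jet $J$. Then
\begin{equation}
\sigma(qg\to\gamma J)\;\propto\;K\;\sigma_{\rm DIS}(Q^2)\,\sqrt{\sigma_H(M^2)}\,,
\qquad Q^2=s_{qJ},\quad M^2=\frac{s_{qg}\,s_{gJ}}{s_{qJ}}\,,
\label{eq:schematic}
\end{equation}
where DIS stands for deep-inelastic scattering and $M$ is the Higgs mass. For jet-vetoed cross
sections, all real radiation cancels in $K$ through NNLO. This includes quark--gluon mixing in the
initial state, so the relation applies at $x\approx0.01$, where the Higgs boson is produced.

Several ideas behind Eq.~(\ref{eq:schematic}) are known. The closest comes from $e^+e^-$
annihilation, where the multiplicity of a $q\bar qg$ event is written as that of a $q\bar q$
system plus half that of a $gg$ system~\cite{EGK}. Our scale $M$ is the crossed form of a dipole
transverse momentum used there. Normalising LHC rates to reference processes was advocated in
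Ref.~\cite{DPZ}. Factorisation schemes that absorb the corrections of DIS or of Higgs production
into the PDFs appear in Ref.~\cite{schemes}, and the partial cancellation of soft-gluon effects
between processes was studied in Ref.~\cite{SV}. The logarithmic part of our threshold relation is
implicit in the resummed exponents of Refs.~\cite{LOS,CMN,CMNOV}. All factorisation formulae and
loop amplitudes are taken from the literature. To our knowledge, the relation between the three
cross sections at arbitrary $x$, its coefficient, and the Higgs formula that follows are new.

The improvement over earlier work is that the gluon PDF drops out of the prediction. We do not
obtain a smaller numerical error bar, which would need measurements with matched cuts and a
calculation of power corrections.

Section~\ref{sec:obs} defines the observables, and Sect.~\ref{sec:setup} states the published
results that we use. The relation is derived in Sect.~\ref{sec:results} and applied to Higgs
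production in Sect.~\ref{sec:higgs}. Section~\ref{sec:summary} collects the conclusions and the
open points.

%=====================================================================
\section{Observables}
\label{sec:obs}

In every process, jets are defined by the anti-$\kT$ algorithm with the same radius $R$. Events
are rejected if they contain an additional jet whose momentum transverse to the beam exceeds $\pv$.

\paragraph{Photon plus jet.}
Let $\sigma_\gamma=d^3\sigma/d\ET^2\,dy_\gamma\,dy_J$, where $\ET$ is the transverse energy of the
photon. The photon is isolated by allowing at most $E_0\le\pv$ of hadronic transverse energy in a
cone of radius $R_\gamma$. For a quark moving along $+z$ and a gluon along $-z$, define
\begin{equation}
x_{q,g}=\frac{\ET}{\sqrt s}\left(e^{\pm y_\gamma}+e^{\pm y_J}\right),\qquad
v=1-\vb=\frac{1}{1+e^{\,y_J-y_\gamma}}\,.
\end{equation}
The invariants $s_{ij}=2p_i\cdot p_j$ are $s_{qg}=\hat s=\ET^2/(v\vb)$, $s_{qJ}=v\hat s$ and
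$s_{gJ}=\vb\hat s$. The scales of Eq.~(\ref{eq:schematic}) are therefore
\begin{equation}
Q^2=\frac{\ET^2}{\vb}\,,\qquad M=\frac{\ET}{v}=x_g\sqrt s\;e^{y_J}.
\label{eq:scales}
\end{equation}
The last form shows that $M$ is the light-cone momentum of the gluon in the frame where $y_J=0$.
At LO this channel contributes
\begin{equation}
\sigma_{qg}=\cN\,\Big[\sum_q e_q^2\,x_q\,q(x_q)\Big]\,\as\,x_g\,g(x_g)\,,\qquad
\cN=\frac{\pi\alpha}{3\hat s^2}\,\frac{1+\vb^2}{\vb}\,.
\label{eq:born}
\end{equation}
Sums over $q$ always include antiquarks. The full cross section also contains the mirror channel
$\sigma_{gq}$ and the annihilation term $\sigma_{\rm ann}$ from $q\bar q\to\gamma g$.

\paragraph{Lepton plus jet.}
Replace the incoming gluon and the outgoing photon by an electron with the same momenta. The
result is DIS at virtuality $Q^2$ and inelasticity $v$. The photon-exchange part of its vetoed
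cross section defines a structure function $F$,
\begin{equation}
\frac{d^2\sigma}{dx\,dQ^2}=\frac{2\pi\alpha^2}{xQ^4}\,(1+\vb^2)\,F(x,Q^2,v)\,.
\end{equation}
The veto refers to the lepton--proton axis. At LO, $F$ is the square bracket of
Eq.~(\ref{eq:born}).

\paragraph{Higgs boson.}
We work in the heavy-top limit. Define $G(x,M)>0$ by the vetoed cross section for mass $M$ and
rapidity $Y=0$, at collider energy $M/x$:
\begin{equation}
\frac{d\sigma_H}{dY}\Big|_{Y=0}=\kappa\,G(x,M)^2,\qquad \kappa=\frac{G_F}{288\sqrt2\,\pi}\,.
\label{eq:Gdef}
\end{equation}
The usual LO top-mass factor can be included in $\kappa$. At LO, $G=\as\,x\,g(x)$. Beyond LO it is
a physical gluon distribution, with no dependence on any scheme or arbitrary scale.

%=====================================================================
\section{Theoretical setup}
\label{sec:setup}

\subsection{Factorised cross sections}

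By leading power we mean that terms of relative order $\pv/\ET$, $R^2$ and $R_\gamma^2$, times
logarithms, are dropped at fixed $v$. So are powers of $\Lambda_{\rm QCD}/\pv$. Photon
fragmentation is suppressed by $E_0/\ET$~\cite{BFX} and is among the dropped terms.

At leading power, a vetoed cross section is a product of a hard function, one factor for each
energetic parton, and a soft function. This was shown for zero jets in Ref.~\cite{veto0} and for
one jet in Refs.~\cite{LP,Cal}. We use the form given in Eq.~(2.12) of Ref.~\cite{Cal}. Colourless
particles enter it only through the hard function, and the DIS version has one beam factor fewer:
\begin{align}
\sigma_{qg}&=\cN\sum_q e_q^2\;\as H_\gamma\;B_q(x_q,\omega_q)\,B_g(x_g,\omega_g)\;\cJ\,S_\gamma\,,
\label{eq:facg}\\
F&=\sum_q e_q^2\;H_{\rm D}(Q^2)\;B_q(x,\omega_q)\;\cJ\,S_{\rm D}\,,
\label{eq:facD}\\
\frac{d\sigma_H}{dY}&=\kappa\;\as^2H_H(M)\;B_g(x_1,\omega_1)\,B_g(x_2,\omega_2)\;S_H\,.
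\label{eq:facH}
\end{align}
The factors have the following meaning.
\begin{itemize}
\item The hard functions $H$ contain the virtual corrections, with infrared poles subtracted in
the $\overline{\rm MS}$ scheme. They equal one at LO.
\item The beam function $B_i=x f_i(x)+\cO(\as)$ contains the PDFs and all radiation collinear to
one beam, including flavour-changing splittings. It depends on the process only through $x$ and
the light-cone momentum $\omega$ of the parton. The veto singles out no transverse direction, so
$B_g$ has no linearly polarised part.
\item The factor $\cJ$ contains all radiation at angles of order $R$ from the quark jet, including
its non-global logarithms. It depends on the kinematics only through $\ET$.
\item The soft function $S$ is the rate for wide-angle emission from Wilson lines along the
energetic partons, with the veto applied in all directions.
\end{itemize}
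All factors are evaluated at a common scale $\mu$. For $B$ and $S$ we choose a rapidity regulator
that preserves exponentiation and is even under $z\to-z$, such as that of Ref.~\cite{LNZ}. The
$\omega_i$ are measured in the frame in which the regulator is defined. Cross sections do not
depend on this frame.

Equations~(\ref{eq:facg})--(\ref{eq:facH}) are the premise of our derivation. They omit Glauber
exchange, which can matter at higher orders, and we use them only through relative order $\as^2$.

\subsection{Hard functions}

Each hard function, with its Born power of $\as$, obeys
$d\ln(\as^nH)/d\ln\mu=2\,\Gamma$. For two or three partons the real anomalous dimensions $\Gamma$
have the form~\cite{IR}
\begin{align}
\Gamma_{\rm D}&=\Gamma^q\ln\frac{Q^2}{\mu^2}+2\gamma^q,\qquad
\Gamma_H=\Gamma^g\ln\frac{M^2}{\mu^2}+2\gamma^g,\nonumber\\
\Gamma_\gamma&=\Big(\Gamma^q-\frac{\Gamma^g}{2}\Big)\ln\frac{s_{qJ}}{\mu^2}
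+\frac{\Gamma^g}{2}\ln\frac{s_{qg}\,s_{gJ}}{\mu^4}+2\gamma^q+\gamma^g+\delta(\as)\,.
\label{eq:anom}
\end{align}
Here $\Gamma^{q,g}$ are the cusp anomalous dimensions and $\gamma^{q,g}$ the collinear ones. The
remainder $\delta$ does not depend on the kinematics and starts at order $\as^3$.

At one loop, write $H=1+(\as/2\pi)\,h$. For the $q\bar qg\gamma$ amplitude, let $s_1$ be the signed
invariant of the quark line and $s_2,s_3$ the two quark--gluon invariants. Set
$L_i=\ln[(-s_i-i0)/\mu^2]$. The known virtual correction~\cite{virtual,BS} can be written as
\begin{align}
h_\gamma&={\rm Re}\Big\{C_F\Big(-L_1^2+3L_1-7+\frac{\pi^2}{6}\Big)
+\frac{C_A}{2}\Big(L_1^2-2L_2L_3+\frac{7\pi^2}{6}\Big)
+\frac{X_{23}+X_{32}}{s_2^2+s_3^2}\Big\},
\label{eq:hgamma}\\
X_{ij}&=\Big(C_F-\frac{C_A}{2}\Big)(s_1^2+s_i^2)\big[(L_i-L_1)^2+\pi^2\big]
+s_j\big[C_F(s_j-2s_1)-C_As_i\big](L_i-L_1)\,.\nonumber
\end{align}
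Compton scattering corresponds to $(s_1,s_2,s_3)=\hat s\,(-v,-\vb,1)$. With
$L_M=\ln[(-M^2-i0)/\mu^2]$, the other two functions are~\cite{BNP,ABNY}
\begin{equation}
h_{\rm D}=C_F\Big(-L_1^2+3L_1-8+\frac{\pi^2}{6}\Big),\qquad
h_H=C_A\,{\rm Re}\Big(-L_M^2+\frac{\pi^2}{6}\Big)+5C_A-3C_F\,.
\label{eq:hDH}
\end{equation}

%=====================================================================
\section{Results}
\label{sec:results}

\subsection{Photon-plus-jet production at arbitrary $x$}
\label{sec:main}

We show that, at leading power and through NNLO,
\begin{equation}
\boxed{\;\sigma_{qg}=\cN\;F(x_q,Q^2,v)\;G(x_g,M)\;K\,,\qquad
K=\frac{H_\gamma}{H_{\rm D}(Q^2)\sqrt{H_H(M)}}\;}
\label{eq:main}
\end{equation}
with $Q$ and $M$ given by Eq.~(\ref{eq:scales}). The coefficient $K$ contains no PDF, no
logarithm of $\pv$ or $R$, and no factorisation scale.

\paragraph{Collinear radiation.}
Evaluate Eqs.~(\ref{eq:facg}) and~(\ref{eq:facD}) in the frame where $y_J=0$. The incoming and
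outgoing quarks have the same momenta in the two processes, so $B_q$ and $\cJ$ coincide. In this
frame $\omega_g=M$, by Eq.~(\ref{eq:scales}). For a Higgs boson at $Y=0$ one has
$\omega_1=\omega_2=M$, so that
\begin{equation}
G(x,M)=\as\sqrt{H_H(M)\,S_H}\;B_g(x,M)\,.
\label{eq:Gfac}
\end{equation}
The gluon beam functions thus coincide as well. Dividing the cross sections gives
\begin{equation}
\frac{\sigma_{qg}}{\cN FG}=K\,\hat S\,,\qquad \hat S=\frac{S_\gamma}{S_{\rm D}\sqrt{S_H}}\,.
\end{equation}

\paragraph{Soft radiation.}
It remains to show that $\hat S=1+\cO(\as^3)$. For two or three partons the colour correlators
$c_{ij}=-{\bf T}_i\cdot{\bf T}_j$ are numbers. In Compton scattering,
\begin{equation}
c_{qg}=c_{gJ}=\frac{C_A}{2}\,,\qquad c_{qJ}=C_F-\frac{C_A}{2}\,.
\end{equation}
The single dipole has $c=C_F$ in DIS and $c=C_A$ in gluon fusion.

Through two loops the soft function receives three contributions~\cite{CG}. Single emission at
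tree level is a sum over dipoles. So is single emission at one loop, because the three-parton
colour correlation vanishes when there are at most three partons. Double emission is a product of
two single emissions plus a correlated term. The correlated term is again a sum over dipoles, once
colour conservation is used to remove its diagonal part.

The product of two single emissions integrates to half the square of the one-loop result, unless
the two gluons are clustered together. Their clustering is an $\cO(R^2)$ effect at wide angles.
Near the jet axis it depends only on the outgoing quark and belongs to $\cJ$. Hence
\begin{equation}
\ln S=\sum_{i<j}c_{ij}\,d(n_i,n_j)+\cO(\as^3)\,.
\end{equation}
The function $d$ of the two directions is the same in all three processes, since the veto and the
regulator are the same. Let $n_+$ and $n_-$ be the directions of the quark and of the gluon. The
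terms in $C_F$, and those in $d(n_+,n_-)$, cancel in $\hat S$. What is left is
\begin{equation}
\ln\hat S=\frac{C_A}{2}\,\big[d(n_-,n_J)-d(n_+,n_J)\big]+\cO(\as^3)\,.
\end{equation}
Now reflect $z\to-z$. This exchanges $n_+$ and $n_-$. It leaves $n_J$ fixed, because $y_J=0$. It
also preserves the jet algorithm, the veto and the regulator. The bracket therefore vanishes,
which establishes Eq.~(\ref{eq:main}).

\paragraph{Scale dependence.}
Equation~(\ref{eq:anom}) gives an independent check. Since $Q^2=s_{qJ}$ and
$M^2=s_{qg}s_{gJ}/s_{qJ}$,
\begin{equation}
\frac{d\ln K}{d\ln\mu}=2\Gamma_\gamma-2\Gamma_{\rm D}-\Gamma_H=2\,\delta(\as)=\cO(\as^3)\,.
\label{eq:RG}
\end{equation}
The mass that matches the beam functions is thus also the one that cancels the cusp logarithms.
The latter cancellation holds to all orders.

\paragraph{Closed quark loops.}
Two finite terms appear first at NNLO. The two-loop $H_\gamma$ contains a piece in which the
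photon couples to a closed quark loop~\cite{AGT}. It depends on $e_q$, so at that order $FK$ stands
for $\sum_qF_qK_q$, where $F_q$ are the terms of Eq.~(\ref{eq:facD}). The loop-induced channel
$gg\to\gamma g$ also adds to $\sigma_\gamma$ a term proportional to $B_gB_g$. By
Eq.~(\ref{eq:Gfac}) it is a calculable multiple of a product of two $G$'s, and brings in no new
gluon information.

\subsection{The coefficient at one loop}
\label{sec:oneloop}

Write $K=1+(\as/2\pi)\,k(v)$, so that $k=h_\gamma-h_{\rm D}-h_H/2$. The matching condition gives
$L_M=L_2+L_3-L_1$, imaginary part included. It follows that
\begin{equation}
L_1^2-2L_2L_3+L_M^2=(L_2-L_1)^2+(L_3-L_1)^2 .
\end{equation}
Set $a=-\ln v$ and $b=\ln(\vb/v)$. Then $L_3-L_1=a-i\pi$ and $L_2-L_1=b$, and
Eqs.~(\ref{eq:hgamma}) and~(\ref{eq:hDH}) yield
\begin{align}
k(v)={}&-\frac52(C_A-C_F)+\frac{C_A}{2}(a^2+b^2)
+\Big(C_F-\frac{C_A}{2}\Big)\frac{(1+v^2)\,a^2+(v^2+\vb^2)(b^2+\pi^2)}{1+\vb^2}\nonumber\\
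&+\frac{\vb\,[C_A+C_F(1-3v)]\,a+[C_F(1+2v)+C_A\vb]\,b}{1+\vb^2}\,.
\label{eq:k}
\end{align}
When the photon and the jet have equal rapidities,
\begin{equation}
k(\tfrac12)=-\frac{25}{6}-\frac{\pi^2}{15}+\frac{14}{15}\ln2+\frac43\ln^22=-3.537\,.
\label{eq:khalf}
\end{equation}
The large $C_A\pi^2$ term of the time-like Higgs form factor~\cite{ABNY} has cancelled against its
counterpart in Compton scattering.

At this order the cancellation of soft radiation can be seen without a rapidity regulator. Let
$\eta$ and $\phi$ be the rapidity and azimuth of a soft gluon relative to the jet. Its emission
probability is
\begin{equation}
dP=\frac{2\as}{\pi}\,W\,\frac{d\kT}{\kT}\,d\eta\,\frac{d\phi}{2\pi}\,,\qquad
W=\sum_{i<j}c_{ij}w_{ij}\,,
\label{eq:antenna}
\end{equation}
with $w_{qg}=1$ and $w_{qJ},w_{gJ}=e^{\pm\eta}/[2(\cosh\eta-\cos\phi)]$. In gluon fusion $W=C_A$,
and the square root keeps the hemisphere $\eta<0$ of the gluon. The combination that enters
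Eq.~(\ref{eq:main}) is
\begin{equation}
W_\gamma-W_{\rm D}-C_A\,\theta(-\eta)=
\frac{C_A}{2}\Big[{\rm sgn}\,\eta-\frac{\sinh\eta}{\cosh\eta-\cos\phi}\Big].
\end{equation}
It decays along both beams and is integrable at the jet. It is also odd in $\eta$, so it
integrates to zero at each $\kT$ and $\phi$.

Equation~(\ref{eq:antenna}) also gives the logarithmically enhanced cone-size corrections. Gluons
with $\kT>\pv$ inside the jet are accepted in the two jet processes, and $W_\gamma-W_{\rm D}$
averages to $C_A/2$ over the cone. Gluons with $E_0<\kT<\pv$ near the photon are rejected by the
isolation, and in that direction $W_\gamma=C_Fv^2+C_A\vb$. The two effects add to $K$ the amount
\begin{equation}
\frac{\as}{\pi}\Big[\frac{C_A}{2}R^2\ln\frac{\ET}{\pv}
-(C_Fv^2+C_A\vb)\,R_\gamma^2\ln\frac{\pv}{E_0}\Big].
\end{equation}
For $v=1/2$, $R=R_\gamma=0.4$ and $(\ET,\pv,E_0)=(62.5,\,20,\,5)$~GeV, the bracket is
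$0.27-0.41$.

\subsection{The inclusive spectrum near threshold}
\label{sec:threshold}

A similar relation holds without a veto when the mass $M_X$ recoiling against the photon is
small. In that limit
\begin{equation}
M_X^2=m_X^2+s_{qJ}(1-x_q)+s_{gJ}(1-x_g)\,,
\end{equation}
where $m_X$ is the partonic recoil mass. A Laplace transform with weight $e^{-\tau M_X^2}$
therefore probes the PDF moments $N_q=\tau s_{qJ}$ and $N_g=\tau s_{gJ}$. Up to corrections of
order $1/N$, the partonic coefficient functions of the Born channels factorise to all
orders~\cite{BS,LS,BNP,ABNY}:
\begin{equation}
C_\gamma=H_\gamma\,\tilde j(\tau)\,\tilde s_\gamma(\mu_s)\,,\quad
C_2=H_{\rm D}\,\tilde j\Big(\frac{N_q}{Q^2}\Big),\quad
C_H=H_H\,\tilde s_H\Big(\frac{Me^{-\gamma_E}}{N_g}\Big).
\end{equation}
They describe Compton scattering, the structure function $F_2$ and inclusive gluon fusion, and
each equals one at LO. Here $\tilde j$ is the quark jet function. The soft functions $\tilde s$
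depend only on $\mu$ and on the scale shown, with $\mu_s=e^{-\gamma_E}/(\tau\ET)$.

Equation~(\ref{eq:scales}) gives $N_q/Q^2=\tau$ and $M/N_g=1/(\tau\ET)$. The two jet functions are
thus equal, and the two soft functions have the same scale. The ratio
$K_{\rm inc}=C_\gamma/(C_2\sqrt{C_H})$ is independent of $\mu$, because the PDFs and couplings that
accompany it cancel. We may set $\mu=\mu_s$, and use Eq.~(\ref{eq:RG}) to evolve $K$ from a hard
scale $\mu_h\sim\ET$:
\begin{equation}
C_\gamma=C_2\sqrt{C_H}\;K_{\rm inc}\,,\qquad
K_{\rm inc}=K(\mu_h)\,\exp\Big[2\int_{\mu_h}^{\mu_s}\frac{d\mu}{\mu}\,\delta(\as(\mu))\Big]\,
Z\big(\as(\mu_s)\big)\,.
\label{eq:inc}
\end{equation}
The factor $Z=\tilde s_\gamma/\sqrt{\tilde s_H}$, taken at $\mu=\mu_s$, is a power series with
constant coefficients.

At one loop $w_{gJ}-w_{qJ}$ is odd in $\eta$ and drops out. The term $C_Fw_{qJ}$ is scaleless. Only
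the beam--beam dipole remains, with weight $\exp[-2\tau\ET\kT(\cosh\eta-\cos\phi)]$ for the photon
and $\exp[-2\tau\ET\kT\cosh\eta]$ for the Higgs boson. Integrating their difference over $\kT$
gives
\begin{align}
Z-1&=\frac{\as C_A}{\pi}\int d\eta\,\frac{d\phi}{2\pi}\,
\ln\frac{\cosh\eta}{\cosh\eta-\cos\phi}\nonumber\\
&=\frac{\as C_A}{\pi}\int d\eta\,\ln\big(1+e^{-2|\eta|}\big)
=\frac{\as}{\pi}\,\frac{\pi^2C_A}{12}\,.
\label{eq:Z}
\end{align}

Now expand Eq.~(\ref{eq:inc}) in $\as(\mu_h)$. The factor $Z$ contributes at most
$\as^n\ln^{n-1}N$ to $\ln K_{\rm inc}$, and the integral at most $\as^n\ln^{n-2}N$. The leading
and next-to-leading towers, $\as^n\ln^{n+1}N$ and $\as^n\ln^nN$, are therefore absent to all
orders. The next tower is fixed by Eq.~(\ref{eq:Z}) and the running of the coupling. This is a
statement about the Born channels. In a hadronic cross section at large $x$, the valence PDFs can
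offset the $1/N$ suppression of other channels~\cite{CMNOV}, which must then be added.

The result provides a test of Eq.~(\ref{eq:k}). The rapidity-integrated spectrum at large $N$ is
dominated by $v=1/2$, where $N_q=N_g=N$. Take $\mu^2=2\ET^2$ and $L=\ln N+\gamma_E$. The
coefficients of $\as/\pi$ are
\begin{align}
C_2:&\quad C_F\big(\tfrac12L^2+\tfrac34L-\tfrac94-\tfrac{\pi^2}{12}\big),\nonumber\\
\sqrt{C_H}:&\quad C_A\big(L^2-L\ln2+\tfrac{\pi^2}{3}\big)+\tfrac14(5C_A-3C_F),\\
K_{\rm inc}:&\quad \tfrac12k(\tfrac12)+\tfrac{\pi^2}{12}C_A\,.\nonumber
\end{align}
The $L$-independent part of their sum is
\begin{equation}
-\frac74C_F+\frac{\pi^2}{60}(7C_F+19C_A)+\frac{2C_A-C_F}{10}\ln2+\frac{C_F}{2}\ln^22\,.
\end{equation}
This is the constant obtained from the complete NLO calculation in Ref.~\cite{CMN}.

%=====================================================================
\section{Gluon-fusion Higgs production from photon data}
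\label{sec:higgs}

\subsection{A prediction without the gluon PDF}

Take $y_\gamma=y_J=0$. Then $v=1/2$, both momentum fractions equal $x=2\ET/\sqrt s$, and
$\sigma_{gq}=\sigma_{qg}$. Moreover $2\cN=5\pi\alpha/(48\ET^4)$. Through NLO,
Eq.~(\ref{eq:main}) is inverted by
\begin{equation}
\cG(\ET)\equiv\frac{48\,\ET^4}{5\pi\alpha}\;
\frac{\sigma_\gamma-\sigma_{\rm ann}}{F(x,2\ET^2,\tfrac12)}=K\,G(x,2\ET)\,.
\label{eq:invert}
\end{equation}
Each value of $\ET$ gives the gluon at one value of $x$, with no parametrisation and no
deconvolution. The subtracted term $\sigma_{\rm ann}$ contains only quark beam functions.

Consider next a Higgs boson of rapidity $Y$ at the same collider. In the laboratory frame,
Eq.~(\ref{eq:facH}) has $\omega_{1,2}=x_{1,2}\sqrt s=Me^{\pm Y}$. Using Eq.~(\ref{eq:Gfac}),
\begin{equation}
\frac{d\sigma_H}{dY}=\kappa\,G(x_1,Me^{Y})\,G(x_2,Me^{-Y})\,
\frac{H_H(M)}{\sqrt{H_H(Me^{Y})\,H_H(Me^{-Y})}}\,.
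\end{equation}
By Eq.~(\ref{eq:hDH}), the last factor is $1+2C_AY^2\as/\pi$. Both $G$'s are of the form measured
in Eq.~(\ref{eq:invert}). With Eq.~(\ref{eq:khalf}) we obtain
\begin{equation}
\boxed{\;\frac{d\sigma_H}{dY}=\kappa\;\cG\big(\tfrac12Me^{Y}\big)\,\cG\big(\tfrac12Me^{-Y}\big)
\Big[1+\frac{\as}{\pi}\big(3.537+6\,Y^2\big)+\cO(\as^2)\Big]\;}
\label{eq:higgs}
\end{equation}
for $\pv\ll\tfrac12Me^{-|Y|}$. A central 125~GeV Higgs boson corresponds to photons with
$\ET=62.5$~GeV.

At $Y=0$ and $\as=0.113$ the correction is 13\%. In the direct calculation, the hard function alone
is $1+22.8\,\as/\pi$ at $\mu=M$, and it is accompanied by double logarithms of $M/\pv$.

Let $r=\sigma_{\rm ann}/(\sigma_\gamma-\sigma_{\rm ann})$. Differentiating Eq.~(\ref{eq:higgs}) at
$Y=0$ gives
\begin{equation}
\frac{\delta\sigma_H}{\sigma_H}=2(1+r)\frac{\delta\sigma_\gamma}{\sigma_\gamma}
-2\,\frac{\delta F}{F}-2r\,\frac{\delta\sigma_{\rm ann}}{\sigma_{\rm ann}}
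+0.11\,\frac{\delta\as}{\as}\,.
\label{eq:errors}
\end{equation}
The direct calculation has $2\,\delta g/g+2\,\delta\as/\as$ already at LO. The size of $r$ follows
from the Born cross sections and from $q\bar q\le(q+\bar q)^2/4$:
\begin{equation}
r_{\rm LO}=\frac{16}{15}\,\frac{\sum_qe_q^2\,q\,\bar q}{g\,\sum_qe_q^2\,q}
\;\le\;\frac{8}{15}\,\max_q\frac{q+\bar q}{g}\,.
\end{equation}
At these scales and $x\approx0.01$, the gluon exceeds each $q+\bar q$ by a factor of about five or
more, so $r\lesssim0.1$. Since $\sigma_{\rm ann}\propto\as$, the total logarithmic sensitivity to
the coupling is $0.11-2r$. Its modulus is at most about 0.1.

\subsection{A form with LHC cross sections only}

Measuring $F$ at the point needed above requires an electron--proton energy
$(M\sqrt s)^{1/2}\approx1.3$~TeV. That is the range of the proposed LHeC~\cite{LHeC} and is beyond
HERA. At present $F$ must be computed from fitted PDFs, which brings back an indirect dependence on
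the gluon, or else be traded for Drell--Yan (DY) production with the same veto.

For the second option, define $\cQ_q=\sqrt{H_{\rm DY}S_{\rm DY}}\,B_q(x,M)$. The central DY cross
section at mass $M$ is $\sigma_{\rm DY}=\sum_qc_q\cQ_q\cQ_{\bar q}$, where $c_q$ are the Born
couplings. At $v=1/2$ we have $\omega_q=M$. Equation~(\ref{eq:facD}) then gives
$F=D\sum_qe_q^2\cQ_q$, where $D=H_{\rm D}\,\cJ S_{\rm D}/\sqrt{H_{\rm DY}S_{\rm DY}}$ contains no
PDF. At $Y=0$ it follows that
\begin{equation}
\frac{(d\sigma_H/dY)\;\sigma_{\rm DY}}{(\sigma_\gamma-\sigma_{\rm ann})^2}
=\kappa\Big(\frac{3M^4}{5\pi\alpha\,KD}\Big)^2\;
\frac{\sum_qc_q\,\cQ_q\cQ_{\bar q}}{\big(\sum_qe_q^2\,\cQ_q\big)^2}\,.
\label{eq:LHC}
\end{equation}
The right-hand side depends on the proton only through ratios of quark flavours. The machine
luminosity cancels on the left, if $\sigma_{\rm ann}$ is normalised to $\sigma_{\rm DY}$.

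To find $D$ at one loop, set $\mu=\ET$ and $\lambda=-\ln R^2$, and work in units of
$\as C_F/2\pi$. There are three contributions.
\begin{itemize}
\item The DY hard function is the real part of $h_{\rm D}$ with $L_1\to L_M$. The hard functions
thus give $\ln^22-4-5\pi^2/12$.
\item Energetic radiation inside the jet gives
$\lambda^2/2+3\lambda/2+13/2-3\pi^2/4$~\cite{EVWHL}.
\item Soft radiation has the antenna $w_{qJ}-\theta(\eta)$, whose $\eta$ integral is
$(\pi-\phi)\cot\phi$. In $4-2\epsilon$ dimensions, its average over $0<\phi<\pi$ with weight
$\sin^{-2\epsilon}\phi$ is $-1/(2\epsilon)$, by partial integration. The region $\kT<\pv$ therefore
gives $(\mu/\pv)^{2\epsilon}/\epsilon^2$, times a factor $1+\cO(\epsilon^2)$. The region $\kT>\pv$
inside the jet gives minus the same expression with $\pv\to\pv R$. The finite part of the sum is
$-\lambda\ln(\ET^2/\pv^2)-\lambda^2/2$.
\end{itemize}
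Adding them,
\begin{equation}
D=1+\frac{\as C_F}{2\pi}\Big[\Big(\ln\frac{\ET^2}{\pv^2}-\frac32\Big)\ln R^2
+\ln^22+\frac52-\frac{7\pi^2}{6}\Big].
\end{equation}
For the cuts of Sect.~\ref{sec:oneloop}, $D\approx0.76$. The correction is larger than that in $K$
because the jet no longer cancels, so a precise use of Eq.~(\ref{eq:LHC}) needs $D$ at NNLO.

%=====================================================================
\section{Summary and outlook}
\label{sec:summary}

Starting from published factorisation formulae and one-loop amplitudes, we have related
isolated-photon production directly to gluon fusion. Our findings are:
\begin{itemize}
\item The vetoed Compton cross section is the product of a DIS structure function, the square root
of the Higgs cross section and a coefficient $K$, Eq.~(\ref{eq:main}). This holds at leading power
for any $x$. Through NNLO, $K$ is purely virtual, and its one-loop value is Eq.~(\ref{eq:k}).
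\item The vetoed Higgs rapidity distribution follows from central photon-plus-jet and DIS cross
sections with no gluon PDF, Eq.~(\ref{eq:higgs}). At $Y=0$ the NLO correction is 13\%, and the
sensitivity to $\as$ is more than ten times smaller than in the direct calculation.
\item For the inclusive spectrum near threshold, the same matching of scales removes the leading
and next-to-leading logarithms to all orders, Eq.~(\ref{eq:inc}).
\end{itemize}

These results do not yet give a more precise number for the Higgs cross section. On the
experimental side, Eq.~(\ref{eq:errors}) shows that $\sigma_\gamma$ and $F$ must each be known to
better than about 1\% in order to resolve the present 3\% difference between PDF sets. The most
useful first step would be to measure photon-plus-jet and DY production with the veto used for the
Higgs zero-jet bin.

On the theoretical side, $\pv/\ET$ is 0.3--0.5 for realistic cuts, so the power corrections may be
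sizeable. They include photon fragmentation and they depend on the PDFs. We have not evaluated
them, but existing NNLO calculations~\cite{NNLOphoton} can do so. The two-loop term of $K$ needs
only known amplitudes~\cite{AGT}. Passing from the zero-jet rate to the total one requires the veto
efficiency, for which third-order logarithmic resummation is now available~\cite{AGMRS}.
Equation~(\ref{eq:main}) can also serve as a test of such calculations, since it requires their
dependence on $x$, $\pv$ and $R$ to cancel at leading power between three different processes.

\begin{thebibliography}{99}\small

\bibitem{LHCHWG} R.~Hayes, A.~Karlberg, B.~Mistlberger, D.~Moran {\it et al.}, arXiv:2611.26281.

\bibitem{dER} D.~d'Enterria and J.~Rojo, Nucl.\ Phys.\ B {\bf 860} (2012) 311, arXiv:1202.1762.

\bibitem{Carminati} L.~Carminati {\it et al.}, arXiv:1212.5511.

\bibitem{NNLOphoton} J.~M.~Campbell, R.~K.~Ellis and C.~Williams, arXiv:1612.04333;
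X.~Chen {\it et al.}, arXiv:2205.01516.

\bibitem{CRSW} J.~M.~Campbell, J.~Rojo, E.~Slade and C.~Williams, arXiv:1802.03021.

\bibitem{NNPDF40} R.~D.~Ball {\it et al.} (NNPDF), arXiv:2109.02653.

\bibitem{SBI} R.~Barru\'e {\it et al.}, arXiv:2604.13157.

\bibitem{EGK} P.~Ed\'en, G.~Gustafson and V.~A.~Khoze, hep-ph/9904455. For earlier work see
V.~A.~Khoze and W.~Ochs, hep-ph/9701421.

\bibitem{DPZ} M.~Dittmar, F.~Pauss and D.~Z\"urcher, hep-ex/9705004.

\bibitem{schemes} G.~Altarelli, R.~K.~Ellis and G.~Martinelli, Nucl.\ Phys.\ B {\bf 157} (1979)
461; S.~Jadach {\it et al.}, arXiv:1606.00355.

\bibitem{SV} G.~Sterman and W.~Vogelsang, hep-ph/0002132.

\bibitem{LOS} E.~Laenen, G.~Oderda and G.~Sterman, hep-ph/9806467.

\bibitem{CMN} S.~Catani, M.~L.~Mangano and P.~Nason, hep-ph/9806484.

\bibitem{CMNOV} S.~Catani, M.~L.~Mangano, P.~Nason, C.~Oleari and W.~Vogelsang, hep-ph/9903436.

\bibitem{BFX} T.~Becher, S.~Favrod and X.~Xu, arXiv:2208.01554.

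\bibitem{veto0} T.~Becher and M.~Neubert, arXiv:1205.3806; F.~J.~Tackmann, J.~R.~Walsh and
S.~Zuberi, arXiv:1206.4312; A.~Banfi, P.~F.~Monni, G.~P.~Salam and G.~Zanderighi,
arXiv:1206.4998.

\bibitem{LP} X.~Liu and F.~Petriello, arXiv:1210.1906.

\bibitem{Cal} P.~Cal, M.~A.~Lim, D.~J.~Scott, F.~J.~Tackmann and W.~J.~Waalewijn,
arXiv:2408.13301.

\bibitem{LNZ} Y.~Li, D.~Neill and H.~X.~Zhu, arXiv:1604.00392.

\bibitem{IR} E.~Gardi and L.~Magnea, arXiv:0901.1091; T.~Becher and M.~Neubert, arXiv:0903.1126
and arXiv:1908.11379; \O.~Almelid, C.~Duhr and E.~Gardi, arXiv:1507.00047.

\bibitem{virtual} P.~Aurenche, R.~Baier, M.~Fontannaz and D.~Schiff, Nucl.\ Phys.\ B {\bf 297}
(1988) 661. The form used here is the real-photon limit of R.~K.~Ellis, D.~A.~Ross and
A.~E.~Terrano, Nucl.\ Phys.\ B {\bf 178} (1981) 421.

\bibitem{BS} T.~Becher and M.~D.~Schwartz, arXiv:0911.0681.

\bibitem{BNP} T.~Becher, M.~Neubert and B.~D.~Pecjak, hep-ph/0607228.

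\bibitem{ABNY} V.~Ahrens, T.~Becher, M.~Neubert and L.~L.~Yang, arXiv:0809.4283.

\bibitem{CG} S.~Catani and M.~Grazzini, hep-ph/9908523 and hep-ph/0007142.

\bibitem{AGT} C.~Anastasiou, E.~W.~N.~Glover and M.~E.~Tejeda-Yeomans, hep-ph/0201274.

\bibitem{LS} Z.~L.~Liu and M.~Stahlhofen, arXiv:2010.05861, Eqs.~(2.3)--(2.6).

\bibitem{LHeC} P.~Agostini {\it et al.}, arXiv:2007.14491.

\bibitem{EVWHL} S.~D.~Ellis, C.~K.~Vermilion, J.~R.~Walsh, A.~Hornig and C.~Lee, arXiv:1001.0014.

\bibitem{AGMRS} S.~Abreu, J.~R.~Gaunt, P.~F.~Monni, L.~Rottoli and R.~Szafron, arXiv:2610.03687.

\end{thebibliography}

\end{document}
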